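\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\bS}{\mathbb S}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mpp}{\mathfrak p}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Conformally K\"ahler Poincar\'e--Einstein 4-manifolds with regular or Seifert fibered infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify Poincar\'e--Einstein 4-manifolds with regular conformally K\"ahler geometry. Each is a ball or a complex line bundle over a surface, and every surface metric that satisfies the necessary numerical conditions is filled in, uniquely up to a flat connection. This extends theorems of Li--Liu and Chang--Liu. We then allow the circle action at infinity to have exceptional orbits, and prove the corresponding classification below an explicit bound on the scalar curvature of the K\"ahler metric. The bound is automatic unless the manifold is simply connected. In particular, we obtain infinite-dimensional families of Poincar\'e--Einstein metrics on star-shaped plumbings with any number of legs.
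\end{abstract}

\maketitle

\section{Introduction}

This article concerns the fill-in problem for Poincar\'e--Einstein metrics that are conformal to K\"ahler metrics.

\begin{definition}
Let $\overline M$ be a compact connected 4-manifold with boundary. A metric $h$ on its interior $M$ is \emph{Poincar\'e--Einstein} (PE) if $\operatorname{Ric}_h=-3h$ and $x^2h$ extends to a smooth metric on $\overline M$ for some boundary defining function $x$.
\end{definition}

Near a known example, PE metrics can be constructed by perturbation, following Graham--Lee \cite{GL}. Li--Liu \cite{LL} found a non-perturbative construction in the following setting. Suppose that $g=\xi^2h$ is K\"ahler, with $\xi>0$. Then $\cK=J\nabla_g\xi$ is a Killing field that extends to $\overline M$. \emph{We assume throughout that $\cK$ has no zero on $\partial M$}, which is automatic unless $h$ is anti-self-dual. Then $\xi$ is a defining function, and we scale it so that $\max\xi=\frac12$. The scalar curvature of $g$ is $12\kappa\xi$ for a constant $\kappa$. In the notation of \cite{LL} we have $\kappa=1/(12k^3)$, and $h$ is anti-self-dual exactly when $\kappa=0$.

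We call $(M,h,g)$ \emph{periodic} if $\cK$ generates an $\bS^1$-action, whose period we denote by $\mpp$. It is \emph{regular} if this action is also free on $\partial M$. In the periodic case the quotient of $(\partial M,g)$ is an oriented 2-orbifold $(\Sigma,g^\natural)$, the \emph{2-dimensional infinity}. We write $\ma$ for its area and $\chi$ for the Euler characteristic of the underlying surface.

\begin{question}
Which 2-dimensional infinities are filled in, on which manifolds, and in how many ways?
\end{question}

Li--Liu \cite{LL} answered this for regular metrics on line bundles over surfaces of positive genus, and later constructed metrics with cusps \cite{LLc}. Chang--Liu \cite{CL} treated regular metrics over $S^2$ in the anti-self-dual case $\kappa=0$, using the Onofri inequality. Our first theorem removes the restrictions on the genus, on $\kappa$ and on the topology of $M$. A \emph{flat twist} changes the connection form of the circle action by a closed 1-form from $\Sigma$. Modulo gauge, flat twists form the torus $H^1(\Sigma;\bS^1)$, which is a point when $\Sigma=S^2$.

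\begin{theorem}\label{thm:regular}
Every regular conformally K\"ahler PE manifold has $\kappa>-8$ and is of one of two kinds:
\begin{enumerate}
\item $M=B^4$, $\Sigma=S^2$, $\ma=\frac{8\pi}{8+\kappa}$ and $\mpp=2\ma$;
\item $M$ is the complex line bundle of some degree $deg$ over $\Sigma$, $\mpp=\frac{8\pi}{8+\kappa}$, and the number $\mb=\ma+\frac12deg\cdot\mpp$ is positive and satisfies $(4-\kappa)\mb=-2\pi(\chi+deg)$.
\end{enumerate}
Conversely, let $(\Sigma,g^\natural)$ be a closed oriented surface of any genus, and suppose that the numerical conditions in \textup{(1)} or \textup{(2)} hold with $\kappa>-8$. Then there is a regular conformally K\"ahler PE manifold of that kind, with these parameters and with 2-dimensional infinity $g^\natural$. It is unique up to flat twists.
\end{theorem}

For example, every metric on $S^2$, of any area, is the 2-dimensional infinity of exactly one regular conformally K\"ahler PE metric on $B^4$. The case treated in \cite{CL} is $\ma=\pi$.

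If the action on $\partial M$ is not free, $\xi$ can have saddle points and $M$ can have arbitrarily large second Betti number. We record $\kappa$, the fixed points and their weights in a \emph{datum}. The datum is \emph{admissible} if it satisfies the explicit conditions of Definition \ref{def:datum}, which also determine $\ma$ and the orders of the cone points.

\begin{theorem}\label{thm:periodic}
Every periodic conformally K\"ahler PE manifold has an admissible datum. Conversely, fix an admissible datum with $\kappa<16$. Let $g^\natural$ be any orbifold metric in the conformal class of its Riemann surface, with the prescribed cone points and area. Then there is a periodic conformally K\"ahler PE manifold with this datum and with 2-dimensional infinity $g^\natural$. It is unique up to flat twists.
\end{theorem}

\begin{corollary}\label{cor:nonsc}
A conformally K\"ahler PE manifold that is not simply connected is periodic and has $\kappa<16$. Hence Theorem \ref{thm:periodic} classifies all such manifolds.
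\end{corollary}

\begin{corollary}\label{cor:plumb}
Let $M$ be a star-shaped plumbing. Suppose that its central surface has any genus and any self-intersection, and that its other components are spheres of self-intersection at most $-3$. Then every metric of sufficiently large area on the base orbifold of $\partial M$ is the 2-dimensional infinity of a PE metric on $M$.
\end{corollary}

Calderbank--Singer \cite{CS} constructed toric anti-self-dual Einstein metrics on linear plumbings of spheres. Corollary \ref{cor:plumb} allows any number of legs and any central genus. Section \ref{sec:conclusion} gives a condition under which these plumbings also carry anti-self-dual fill-ins. We do not treat non-periodic Killing fields, nor existence and uniqueness for non-regular actions with $\kappa\ge16$. Both cases occur only on simply connected manifolds.

The Einstein equation reduces to a twisted Toda equation \cite{LeB91,Tod,LL}. For $\kappa<16$ it has an $L^1$ comparison principle, which Chang--Liu proved for $\kappa=0$. At $\kappa=16$ this principle breaks down. For the AdS--Schwarzschild metric with horizon radius $r$ one has $\kappa=4(1+r^{-2})$, so $\kappa\ge16$ is the branch of small black holes.

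Section \ref{sec:sphere} therefore treats the sphere by other means. The a priori estimate comes from Aleksandrov reflection, as used by Bartz--Struwe--Ye \cite{BSY} for the Ricci flow. Invertibility of the linearized operator comes from an identity modeled on the Lichnerowicz formula for extremal K\"ahler metrics (cf.\ \cite{LS}).

In Section \ref{sec:legs}, exceptional orbits appear as cone singularities whose angles jump at the saddles. We control the solution at the saddles with barriers taken from the Pleba\'nski--Demia\'nski family \cite{PD,ACG}, and at an isolated maximum by Talenti's symmetrization \cite{Tal}.

\medskip
\noindent\textbf{Notations and Conventions}
\begin{itemize}
\item $g_\Sigma$ is a smooth conformal metric of constant curvature $K_\Sigma\in\{0,\pm1\}$ and area $|\Sigma|$. The operators $\Delta,\nabla$ act along $\Sigma$, and a bar denotes the mean over $\Sigma$.
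\item $t=\frac12-\xi$ and $P=1+\kappa\xi^3$. A prime denotes $\partial_\xi$.
\item $f\approx f_0$ means that $f/f_0$ lies between two positive constants.
\end{itemize}

\section{Poincar\'e--Einstein metrics with periodic conformally K\"ahler geometry}

\subsection{The Toda equation}
The conformal change formula for scalar curvature gives
\begin{equation}\label{eq:xi}
\xi\Delta_g\xi=2|\nabla_g\xi|^2-2P,\qquad\text{equivalently}\qquad\Delta_h\xi=-2\xi P .
\end{equation}
At a maximum of $\xi$ the Hessian is non-zero, because $\cK$ is a non-trivial Killing field. Hence $\kappa>-8$, and $P>0$ on $[0,\frac12]$. Define
\[
Tu=\frac{u-\frac\xi2u'}{P},\qquad Lu=u''+12\kappa\xi\,Tu=P^2(P^{-2}u')'+\frac{12\kappa\xi}{P}u .
\]
We use the following reduction \cite[Section 2]{LL}. Away from the zeros of $\cK$ one has locally
\begin{equation}\label{eq:ansatz}
g=Wd\xi^2+W^{-1}\eta^2+\mu\,g_\Sigma,\qquad\mu=We^w,\qquad\eta(\cK)=1,
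\end{equation}
where
\begin{equation}\label{eq:toda}
L(e^w)+\Delta w=2K_\Sigma,\qquad W=\frac{1-\frac\xi2w'}{P},\qquad
d\eta=\Theta:=\mu'\,d\mathrm{vol}_\Sigma+(J_\Sigma d_\Sigma W)\wedge d\xi .
\end{equation}
Conversely, if \eqref{eq:toda} holds and $W>0$, then $g$ is K\"ahler and $\xi^{-2}g$ is Einstein with $\operatorname{Ric}=-3$. Note that $\mu=T(e^w)$, and that $W=1$ at $\xi=0$.

The functions $y_1=1-2\kappa\xi^3$ and $y_2=2\xi-\kappa\xi^4$ satisfy $Ly_1=Ly_2=0$, $Ty_1=1$ and $Ty_2=\xi$. Also $L\xi^2=2$ and $T\xi^2=0$. It follows that
\begin{equation}\label{eq:TL}
(Tu)''=-\frac{\xi}{2P}(Lu)',
\end{equation}
since the two sides are third-order operators with the same leading coefficient and the same kernel. If $L(e^w)+\Delta w=2K_\Sigma-S$ for some source $S$, then \eqref{eq:TL} gives
\begin{equation}\label{eq:W}
\mu''+\Delta W=\frac{\xi}{2P}S' .
\end{equation}
When $S=0$ this says that $\Theta$ is closed.

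\subsection{Fixed points and admissible data}
Let $(M,h,g)$ be periodic. We use the standard description of circle actions on K\"ahler surfaces \cite{OW,Kar}. Near a zero $o$ of $\cK$, at level $\xi_o$, there are holomorphic coordinates $(\zeta_1,\zeta_2)$ in which the action is linear with coprime weights $(n_1,n_2)$, and
\[
\xi=\xi_o+\frac\pi\mpp\bigl(n_1|\zeta_1|^2+n_2|\zeta_2|^2\bigr)+O(|\zeta|^3).
\]
By \eqref{eq:xi},
\begin{equation}\label{eq:balance}
\frac{P(\xi_o)}{\xi_o}=-\frac{2\pi}{\mpp}(n_1+n_2).
\end{equation}
So $\xi$ has no interior local minimum. It is a Morse--Bott function with even indices. As in \cite{LeB20,LL}, its critical set therefore consists of a connected maximum set $\Xi$ and finitely many isolated saddles.

Write the weights along $\Xi$ as $(-p,-q)$. Either $\Xi$ is a surface, called a \emph{bolt}, and $(p,q)=(0,1)$, or $\Xi$ is a point, called a \emph{nut}. A saddle has weights $(m_+,-m_-)$ with $m_\pm>0$, and \eqref{eq:balance} forces $m_->m_+$.

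The flow of $\nabla_g\xi$ is holomorphic and identifies all the K\"ahler reductions with one Riemann surface $\Sigma$. This surface is $\Xi$ for a bolt and the weighted projective line $\mathbb P(p,q)$ for a nut. Near an isolated zero, $z=\zeta_1^{-n_2}\zeta_2^{n_1}$ is a holomorphic coordinate on $\Sigma$.

One complex gradient curve leaves each saddle upwards, with isotropy of order $m_+$. Another leaves it downwards, with isotropy of order $m_-$. Thus the saddles lie on chains of gradient curves that run from $\Xi$ to $\partial M$. Each chain lies over a single point of $\Sigma$, and along it \emph{the isotropy order increases strictly on the way down}. The normal weights at the two ends of a gradient sphere are congruent modulo its isotropy order. This leads to the following definition.

\begin{definition}\label{def:datum}
A \emph{datum} consists of a closed Riemann surface $\Sigma$, a number $\kappa>-8$, a top, and finitely many legs.
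\begin{itemize}
\item The top is a bolt or a nut. A bolt has $(p,q)=(0,1)$, an integer $deg$ and a number $\mb>0$. For a nut, $\Sigma=S^2$, the integers $p,q\ge1$ are coprime, $deg=-\frac1{pq}$ and $\mb=0$. In both cases put $\mpp=\frac{8\pi(p+q)}{8+\kappa}$.
\item The legs are attached to distinct points $z_i\in\Sigma$. A leg consists of integers $m_0<m_1<\dots<m_r$, with $r\ge1$ and $m_r\ge2$, and levels $\frac12=\xi_0>\xi_1>\dots>\xi_r=0$. For $0<j<r$ we require
\begin{equation}\label{eq:leg}
m_j\mid m_{j-1}+m_{j+1},\qquad\frac{P(\xi_j)}{\xi_j}=\frac{2\pi}{\mpp}(m_{j+1}-m_j).
\end{equation}
If $p>1$, exactly one leg has $(m_0,m_1)=(-q,p)$. If $q>1$, exactly one has $(m_0,m_1)=(-p,q)$. All other legs have $(m_0,m_1)=(0,1)$.
\end{itemize}
The datum is \emph{admissible} if
\begin{equation}\label{eq:area}
\ma:=\mb-\tfrac12deg\cdot\mpp-\mpp\sum_{\rm legs}\ \sum_{0<j<r}\frac{\xi_j}{m_jm_{j+1}}>0
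\end{equation}
and, in the case of a bolt,
\begin{equation}\label{eq:bolt}
(4-\kappa)\mb=-2\pi(\chi+deg).
\end{equation}
\end{definition}

Geometrically, $\mb$ is the area of $\Xi$, and $deg$ is the Euler number of the levels just below $\Xi$. Over $z_i$ the isotropy order is $m_j$ for $\xi_j<\xi<\xi_{j-1}$. We call the points $(\xi_j,z_i)$ with $0<j<r$ the \emph{saddles}, and the lines $[0,\frac12)\times\{z_i\}$ the \emph{axes}. The metric $g^\natural$ has a cone point of order $m_r\ge2$ at $z_i$. So \emph{a periodic manifold is regular exactly when its datum has no legs}.

The manifold $\overline M$ is obtained from the disc bundle of degree $deg$, or from the ball, by attaching an equivariant 2-handle with weights $(m_j,-m_{j+1})$ for each saddle. For a bolt it is the star-shaped plumbing in which the $j$-th sphere of a leg has self-intersection $-(m_{j-1}+m_{j+1})/m_j$.

\subsection{The area function}
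Given a datum, put $\beta_i(\xi)=1/m_j$ for $\xi_j<\xi<\xi_{j-1}$, and set
\[
S=4\pi\sum_i(1-\beta_i(\xi))\,\delta_{z_i},\qquad-\Delta G=S-\overline S,\qquad\overline G=0 .
\]
Then $S$ is non-increasing in $\xi$, and $G=2(\beta_i-1)\log|z|+O(1)$ in a coordinate $z$ centered at $z_i$. Write $G_0=G|_{\xi=0}$. Let $A(\xi)$ be the $C^1$ solution of
\[
LA=2K_\Sigma-\overline S,\qquad A(\tfrac12)=0,\qquad|\Sigma|\,TA(\tfrac12)=\mb .
\]

\begin{lemma}\label{lem:A}
The function $|\Sigma|\,TA$ is piecewise linear. Its slope increases by $\mpp/(m_jm_{j+1})$ on passing downwards through a saddle. Its slope near $\frac12$ equals $deg\cdot\mpp$ for a nut, and does so for a bolt if and only if \eqref{eq:bolt} holds.

For an admissible datum, $|\Sigma|A(0)=\ma$ and $A>0$ on $[0,\frac12)$. Moreover $A\approx t$ for a bolt and $A\approx t^2$ for a nut.
\end{lemma}

\begin{proof}
By \eqref{eq:TL} and \eqref{eq:leg}, the change of slope at a saddle is
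\[
\frac{\xi_j}{2P(\xi_j)}\,4\pi\Bigl(\frac1{m_j}-\frac1{m_{j+1}}\Bigr)=\frac{\mpp}{m_jm_{j+1}} .
\]
Let $d$ be the slope near $\frac12$. There $|\Sigma|A=(\mb-\frac d2)y_1+dy_2+2\pi\chi_0\xi^2$, where $\chi_0=\chi$ for a bolt and $\chi_0=\frac1p+\frac1q$ for a nut. So $A(\frac12)=0$ reads
\[
(4-\kappa)\mb+\tfrac14(8+\kappa)d+2\pi\chi_0=0,
\]
which proves the claim about $d$.

For an admissible datum, $|\Sigma|\,TA$ is concave and equals $\ma>0$ at $0$ and $\mb\ge0$ at $\frac12$. It is therefore positive on $[0,\frac12)$. The remaining claims follow from $A(0)=TA(0)$ and $(A/\xi^2)'=-2P\,TA/\xi^3$.
\end{proof}

\section{The Dirichlet boundary value problem}

\subsection{Formulation}
Fix an admissible datum and an orbifold metric $g^\natural=e^\varphi g_\Sigma$ with the prescribed cone points and area.

\begin{definition}\label{def:sol}
A \emph{solution} is a function $w$ on $[0,\frac12)\times\Sigma$ that is smooth off the axes and satisfies the first equation of \eqref{eq:toda} there. We require $w|_{\xi=0}=\varphi$, $\overline{e^w}=A$, and the following bounds:
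\begin{enumerate}
\item[(a)] $w-G$ is locally bounded away from the saddles;
\item[(b)] $-C\le w\le G_0+C$, locally uniformly in $\xi\in[0,\frac12)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:geom}
A periodic conformally K\"ahler PE manifold has an admissible datum, and its function $w$ is a solution. In the regular case, $e^w/A$ is smooth and positive on $[0,\frac12]\times\Sigma$.
\end{proposition}

\begin{proof}
Conditions \eqref{eq:leg} and the value of $\mpp$ were obtained above. By \eqref{eq:ansatz}, the metric $e^wg_\Sigma$ equals $2|\cK|_g^2\,|dz|_g^{-2}\,|dz|^2$ in any holomorphic coordinate $z$. On each non-critical level it is an orbifold metric, which gives (a).

Near a saddle, the same formula shows $|z|^2e^w\approx|\zeta_1\zeta_2|^2$. Since $|z|=|\zeta_1|^{m_-}|\zeta_2|^{m_+}$, the right side lies between $|z|^{2/m_+}$ and $|z|^{2/m_-}$. This gives (b).

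Integrating \eqref{eq:toda} over $\Sigma$ gives $L\overline{e^w}=2K_\Sigma-\overline S$ between critical levels. The function $|\Sigma|\,T\overline{e^w}=\int\mu$ is the area of the K\"ahler reduction. It is continuous, tends to $\mb$ at $\frac12$, and has slope $\int d\eta=deg\cdot\mpp$ near $\frac12$. Hence $\overline{e^w}=A$, and Lemma \ref{lem:A} gives admissibility.

Finally, suppose there are no legs, and blow up $\Xi$ if it is a point. Invariant smooth functions near the resulting curve are smooth functions of $(t,z)$. We have $|\cK|_g^2=t\cdot(\text{smooth positive})$. The function $|dz|_g^{-2}$ is smooth and positive for a bolt, and is $t\cdot(\text{smooth positive})$ for a nut. This proves the last claim.
\end{proof}

We will repeatedly use the following regularity theory \cite[Chapters 6 and 8]{GT}. If $w$ is bounded, the Toda equation is a uniformly elliptic equation in divergence form for $e^w$. The De Giorgi--Nash and Schauder estimates then bound all derivatives, also up to a boundary with smooth Dirichlet data.

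Near an axis point that is not a saddle, condition (a) says that the density of $e^wg_\Sigma$ is bounded above and below in the uniformizing coordinate $z^{1/m_j}$. A line has zero capacity, so this density is a weak solution across the axis. Thus solutions are smooth in the orbifold sense away from the saddles.

In terms of $\rho=e^w/A$ we have
\begin{equation}\label{eq:B}
L(e^w)=\cB\rho+(LA)\rho,\qquad\cB\rho=\frac{P^2}{A}\bigl(P^{-2}A^2\rho'\bigr)' .
\end{equation}
When $A\approx t$ we follow \cite{LL} and regard functions of $t$ as radial functions of $\mathbf z\in\mathbb R^4$, with $t=|\mathbf z|^2/4$. Then $\Delta_{\mathbf z}=t\partial_t^2+2\partial_t$, and $\cB$ is $(A/t)\Delta_{\mathbf z}$ plus a smooth first-order term. So $\cB$ is uniformly elliptic on a ball, with $t=0$ as an interior point. Smooth radial functions are smooth functions of $t$.

\subsection{Comparison and positivity of $W$}
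The next lemma adapts the comparison principle of \cite[Section 2]{CL} to the twisted and singular setting.

\begin{lemma}\label{lem:comp}
Let $I$ be a compact interval on which $Ly=0$ has a positive solution. Let $f,v$ be smooth functions with the same sign on $\mathring I\times\Sigma$, off the axes, such that $Lf+\Delta v\ge0$. Near the axes assume, locally uniformly in $\xi$, that $|f|\le Ce^{G_0}$, that $|v|\le C|\log|z||$, and that $v$ is locally bounded away from the saddles. If $\int_\Sigma f_+\to0$ at both ends of $I$, then $f\le0$.

The same holds with $\partial_\xi^2$ in place of $L$. It also holds with a disc in place of $\Sigma$, provided $f<0$ on the lateral boundary.
\end{lemma}

\begin{proof}
Since $\{f>0\}=\{v>0\}$, Kato's inequality gives $Lf_++\Delta v_+\ge0$ off the axes. Test this against $\phi(\xi)\psi(R^{-1}\log|z|)$, where $\phi\ge0$ has compact support, $\psi=0$ on $(-\infty,-2]$ and $\psi=1$ on $[-1,\infty)$. By dominated convergence,
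\[
\int\phi\,\max_{|z|=r}|v|\,d\xi=o(|\log r|)\qquad\text{as }r\to0 .
\]
So the term containing $v_+$ tends to zero as $R\to\infty$. Hence $D=\int_\Sigma f_+$ satisfies $LD\ge0$. The maximum principle for $D/y$ gives $D=0$.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $w$ be a smooth solution of $L(e^w)+\Delta w=2K_\Sigma-S$ on $[0,\frac12)\times\Sigma$, where $S$ is smooth and $S'\le0$. If $W>0$ near $\xi=\frac12$, then $W>0$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, Lemma \ref{lem:comp} applies to $\partial_\xi^2$ with $f=-\mu$ and $v=-W$. So $W\ge0$, and the strong maximum principle gives $W>0$.
\end{proof}

\subsection{Regularity of the Einstein metric}
At a saddle or nut $o$ with weights $(n_1,n_2)$, where $n_2<0$, let $w^e$ and $\eta^e$ be the data \eqref{eq:ansatz} of the Euclidean metric $g_e$ on $\mathbb C^2$. Here we use the coordinate $z=\zeta_1^{-n_2}\zeta_2^{n_1}$ and the moment map $\xi_o+\frac\pi\mpp\sum n_i|\zeta_i|^2$.

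\begin{proposition}\label{prop:metric}
Let $w$ be a solution with $W\ge0$. Suppose that $w-w^e$ is bounded near every saddle and nut. For a bolt, suppose that $w-\log t$ is smooth up to $t=0$. Then $w$ arises from a periodic conformally K\"ahler PE manifold with the given datum. This manifold is unique up to flat twists.
\end{proposition}

\begin{proof}
\step{Step 1. The connection.}
Let $Q$ be the orbifold $[0,\frac12)\times\Sigma$ with the saddles removed. The strong maximum principle gives $W>0$ on $Q$, and $\Theta$ is a smooth closed form on $Q$.

There is a Seifert circle bundle over $Q$ that has Euler number $deg$ near the top and agrees with the Euclidean model near each saddle and nut. Indeed, by the divisibility condition in \eqref{eq:leg}, consecutive models on an axis have the same isotropy representation along the segment between them. They can therefore be glued, and away from the axes the bundle extends downwards as a product.

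The group $H_2(Q;\mathbb R)$ is generated by a slice near the top and the links of the saddles. On the slice, $\int\Theta=deg\cdot\mpp$ by Lemma \ref{lem:A}. The cutoff argument of Lemma \ref{lem:comp}, applied to $w-G$, shows that $L(e^w)+\Delta w=2K_\Sigma-S$ as distributions. So by \eqref{eq:W} and \eqref{eq:leg}, the flux of $\Theta$ out of a saddle is $-\mpp/(m_jm_{j+1})$. This is also the flux of $d\eta^e$.

Hence the bundle has a connection form $\eta$ with $d\eta=\Theta$. Two such bundles with connection differ by a character of $\pi_1^{\rm orb}(Q)=\pi_1(\Sigma)$, that is, by a flat twist. Now \eqref{eq:ansatz} defines $g$ away from the fixed points. It is smooth up to $\xi=0$, and its 2-dimensional infinity is $g^\natural$.

\step{Step 2. The bolt.}
Here $W=\frac{\mpp}{4\pi t}+(\text{smooth})$, and $\mu$ is smooth and positive up to $t=0$. So $\Theta$ is smooth up to $t=0$, and we may choose $\eta$ with the same property. Put $t=\pi r^2/\mpp$. Then $g$ differs from $dr^2+r^2(2\pi\eta/\mpp)^2+\mu g_\Sigma$ by smooth multiples of $dt^2$ and $(t\eta)^2$. It is therefore smooth across $t=0$.

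\step{Step 3. An isolated fixed point.}
Identify the bundle near $o$ with a punctured ball in $\mathbb C^2$. The dilation $\zeta\mapsto r\zeta$ multiplies $\xi-\xi_o$ by $r^2$, multiplies $z$ by a constant, and multiplies $e^{w^e}g_\Sigma$ by $r^4$.

Pull $r^{-4}e^wg_\Sigma$ back to the shell $\frac14<|\zeta|<4$. It is bounded above and below uniformly in $r$. It solves the Toda equation with $L$ replaced by an operator that tends to $\partial_\xi^2$ as $r\to0$. So all its derivatives are bounded on smaller shells, and the same is true of $r^2W$.

By \eqref{eq:W}, $r^2W$ is a positive solution of a linear elliptic equation with uniformly bounded coefficients. The flux of $\Theta$ through the link is a non-zero constant, and it is controlled by the $C^1$ norm of $r^2W$. The Schauder and Harnack inequalities therefore give $r^2W\ge c>0$ on $\frac12<|\zeta|<2$.

On the $k$-th dyadic shell, after rescaling, $d(\eta-\eta^e)$ is bounded with all derivatives. The shell is simply connected. So $\eta-\eta^e=\vartheta_k+df_k$, where $\vartheta_k$ and $f_k$ are invariant and $\vartheta_k$ is bounded with all derivatives. After adding constants to the $f_k$, the differences $f_k-f_{k+1}$ obey the same bounds on the overlaps. A partition of unity then patches the $f_k$ into a gauge transformation, after which
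\[
h\approx g_e,\qquad|\partial^lh|\le C_l|\zeta|^{-l}\quad\text{for all }l .
\]

Apply the Chern--Gauss--Bonnet formula on $\epsilon\le|\zeta|\le\epsilon_0$. The boundary terms stay bounded as $\epsilon\to0$. Since $h$ is Einstein, the interior integrand is a positive multiple of $|\mathrm{Rm}|^2$. So $\int|\mathrm{Rm}_h|^2<\infty$.

By \cite[Theorem 5.1]{BKN}, an Einstein metric on a punctured 4-ball extends over the puncture as a smooth orbifold metric if its completion adds a single point, its curvature is in $L^2$, it satisfies a Sobolev inequality, and $\mathrm{Vol}\,B_r\le Cr^4$. The remaining hypotheses follow from $h\approx g_e$. The orbifold group is trivial because the punctured ball is simply connected.

The bounded function $\xi$ satisfies $\Delta_h\xi=-2\xi P$, so it extends smoothly. Hence so do $g$ and its parallel complex structure.
\end{proof}

\section{Existence and uniqueness over the sphere}\label{sec:sphere}

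In this section $\Sigma=S^2$, there are no legs, and $\kappa>-8$ is arbitrary. Since $LA=2$, the problem becomes
\begin{equation}\label{eq:rho}
\cB\rho+2\rho+\Delta\log\rho=2,\qquad\overline\rho=1,\qquad\rho|_{\xi=0}=\rho_0 .
\end{equation}
If $\Phi$ is a conformal or anticonformal map of $S^2$ with Jacobian $J_\Phi$, then the equation is invariant under $\rho\mapsto\Phi^*\rho=(\rho\circ\Phi)J_\Phi$. The densities $\Phi^*1$ of the round metrics form a 3-manifold $\mathcal R$. They are exactly the solutions that do not depend on $\xi$.

We define a Banach manifold $\cX$ of positive functions with mean one on each slice. For a bolt, $\cX$ consists of those that are radial and of class $C^{2,\alpha}$ in $(\mathbf z,x)\in\overline{B^4}\times S^2$. For a nut we have $A=t^2(1+O(t))$, so $\cB=(t\partial_t)^2+3t\partial_t$ up to terms with coefficients $O(t)$. In this case we take H\"older spaces for the cylindrical metric $t^{-2}dt^2+g_{S^2}$, and $\cX$ consists of those of the form
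\[
\rho=\rho_*+f,\qquad\rho_*\in\mathcal R,\quad f\in t^{1/2}C^{2,\alpha}.
\]

A function that solves \eqref{eq:rho} and is smooth and positive on $[0,\frac12]\times S^2$ lies in $\cX$. For a nut this holds because the equation at $t=0$ says that $\rho|_{t=0}\in\mathcal R$.

For any solution in $\cX$, the function $\mu=\rho\,TA-\frac{\xi}{2P}A\rho'$ is comparable to $TA$ near $t=0$. So $W>0$ by Lemma \ref{lem:pos}.

\begin{theorem}\label{thm:sphere}
For every smooth positive $\rho_0$ with mean one, \eqref{eq:rho} has exactly one solution in $\cX$.
\end{theorem}

\subsection{The gradient bound}

\begin{lemma}\label{lem:grad}
Let $\rho\in\cX$ solve \eqref{eq:rho}, and let $\Lambda=\max|\nabla\log\rho_0|$. Suppose that $s_0>0$ satisfies
\begin{equation}\label{eq:s0}
2\sinh(s_0/2)>\Lambda,\qquad2s_0\tanh(s_0/2)>\pi\Lambda .
\end{equation}
Then $|\nabla\log\rho|\le2\sinh s_0$ everywhere. In particular $|\log\rho|\le C(\Lambda)$, and $\rho_0\equiv1$ implies $\rho\equiv1$.
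\end{lemma}

\begin{proof}
Fix a pole, and write $g_{S^2}=\cosh^{-2}\sigma\,(d\sigma^2+d\theta^2)$ with the pole at $\sigma=-\infty$. For $s>0$ let $D_s$ be the cap $\{\sigma\le-s\}$, and let $\Phi_s$ be the inversion $\sigma\mapsto-2s-\sigma$. Put $v_s=\log(\Phi_s^*\rho/\rho)$ on $D_s$. This function vanishes on $\partial D_s$. Call $s$ \emph{good at $\xi$} if $v_s(\xi,\cdot)$ is positive inside $D_s$ and has positive inward normal derivative.

\step{Step 1. Small caps.}
At a point $x$ with $\sigma=-s-\tau$,
\[
v_s=\log\rho(\Phi_sx)-\log\rho(x)+2\log\frac{\cosh(s+\tau)}{\cosh(s-\tau)} .
\]
For $\tau\le s/2$, the last term is at least $4\tau\tanh(s/2)$, while $d(x,\Phi_sx)\le2\tau/\cosh(s/2)$. For $\tau\ge s/2$, it is at least $2s\tanh(s/2)$, while $d(x,\Phi_sx)\le\pi$.

By \eqref{eq:s0}, every $s\ge s_0$ is therefore good at $\xi=0$. Since $|\nabla\log\rho|$ is bounded, all sufficiently large $s$ are good at every $\xi\in[0,\frac12]$.

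\step{Step 2. Moving the circle.}
Being good at every $\xi\in[0,\frac12]$ is an open condition on $s$. We show that it is also closed in $[s_0,\infty)$. At a limit value of $s$, the function $f=\Phi_s^*\rho-\rho$ is non-negative on $[0,\frac12]\times D_s$. It is not identically zero, because $s$ is good at $\xi=0$. It satisfies
\[
\cB f+2f+\Delta(\vartheta f)=0,\qquad\vartheta=v_s/f>0 .
\]
The strong maximum principle and Hopf's lemma apply to non-negative solutions whatever the sign of the zeroth-order term. So $s$ is good at every $\xi<\frac12$. For a bolt it is also good at $\xi=\frac12$, which is an interior point.

For a nut, $f|_{t=0}$ solves $2f+\Delta(\vartheta f)=0$ on $D_s$. So either $s$ is good at $\frac12$, or $f|_{t=0}\equiv0$. Suppose the latter. Then $\Phi_s$ is an isometry of the round metric $\rho_*g_{S^2}$. After a M\"obius transformation, $\rho_*=1$, the cap is a hemisphere, and $\vartheta=1+O(t^{1/2})$.

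Let $Y>0$ be the first Dirichlet eigenfunction of the hemisphere, which has eigenvalue $2$. Put $n=\int fY$, so that $n>0$ for $t>0$. Then
\[
\cB n=2\int(\vartheta-1)fY=O(t^{1/2})\,n .
\]
Both $n$ and $A^2n'$ vanish at $t=0$. Integrating twice gives $\sup_{(0,t]}n\le Ct^{1/2}\sup_{(0,t]}n$, which is impossible for small $t$.

\step{Step 3. Conclusion.}
Thus $s_0$ is good at every $\xi$. On $\partial D_{s_0}$ this gives $\partial_\sigma\log\rho\ge-2\tanh s_0$. In other words, the outward normal derivative of $\log\rho$ is at least $-2\sinh s_0$. As the pole varies, every unit tangent vector of $S^2$ occurs as such a normal. This proves the gradient bound. The other claims follow from $\overline\rho=1$, letting $s_0\to0$ when $\Lambda=0$.
\end{proof}

\subsection{The linearized operator}
The linearization of \eqref{eq:rho} is $\cL_\rho f=\cB f+2f+\Delta(f/\rho)$. We regard $f\mapsto(\cL_\rho f,f|_{\xi=0})$ as a map from $T_\rho\cX$ to pairs of functions with mean zero. The target is $C^\alpha\oplus C^{2,\alpha}(S^2)$ for a bolt and $t^{1/2}C^\alpha\oplus C^{2,\alpha}(S^2)$ for a nut. In the nut case the nonlinear operator is a smooth map into this space, because the elements of $\mathcal R$ are exact solutions.

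\begin{lemma}\label{lem:index}
This map is Fredholm of index zero. The same holds with $[0,\frac12]$ replaced by any interval $[\xi_*,\frac12]$.
\end{lemma}

\begin{proof}
We first show that it is invertible at $\rho\equiv1$, where $\cL_1=\cB+2+\Delta$. For a bolt this follows from the Lax--Milgram theorem for the measure $P^{-2}A\,d\xi\,d\mathrm{vol}$, because $2+\Delta\le0$ on functions with mean zero.

For a nut, split into first and higher spherical harmonics. On first harmonics, $\cL_1=\cB$. This is inverted by two integrations from $t=0$. The constant of integration lies in $T_1\mathcal R$ and is fixed by the boundary value.

On higher harmonics, $2+\Delta\le-4$. So $n=\|f\|_{L^2(S^2)}$ satisfies $(\cB-4)n\ge-\|\cL_1f\|_{L^2(S^2)}$. For small $t_1$, the function $\omega=\min(t,t_1)^{1/2}$ satisfies $(\cB-4)\omega\le-\omega$ weakly. Solving on finite cylinders and passing to the limit gives a unique solution with $n\le C\omega$. Schauder estimates give the weighted H\"older bound.

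For general $\rho$ we may assume $\rho_*=1$ in the nut case, by M\"obius invariance. Along the segment from $1$ to $\rho$ the operators are uniformly elliptic. For a nut they differ from $\cL_1$ by terms with coefficients $O(t^{1/2})$. Combine the estimate for $\cL_1$ near the end with Schauder estimates elsewhere. This bounds $f$ by its image and a compact term. So the operators are semi-Fredholm, and the index is constant along the segment.
\end{proof}

\begin{lemma}\label{lem:kernel}
If $\rho\in\cX$ solves \eqref{eq:rho} with $\rho_0$ smooth, then this map is injective.
\end{lemma}

\begin{proof}
Let $f$ be in the kernel. Put $F=Af$ and $v=f/\rho$. The variations of $\mu$ and $W$ are $\dot\mu=TF$ and $\dot W=-\frac{\xi}{2P}v'$. They satisfy
\[
F''+\Delta v+12\kappa\xi\dot\mu=0,\qquad\dot\mu''+\Delta\dot W=0,\qquad\dot\mu=\mu v+e^w\dot W .
\]
Since $\dot\mu$ has mean zero, we can solve $-\Delta u=\dot\mu$ on each slice. By the second equation, we can choose $\overline u$ so that $u''=\dot W$. All integrals below are over a slice. Multiplying the first equation by $u$ gives
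\begin{equation}\label{eq:I1}
\frac{d}{d\xi}\int(uF'-u'F)=\int\bigl(\mu v^2-12\kappa\xi|\nabla u|^2\bigr).
\end{equation}

Put $N=1/W$ and $Z=\nabla u/\mu$. Then $v=-\Delta u/\mu-Nu''$. Since $w=\log\mu-\log W$ and $\Delta W=-\mu''$, the Toda equation can be written as
\[
12\kappa\xi\mu=(2-\Delta\log\mu)-N^2|\nabla W|^2-N\mu''-(N\mu)''.
\]
Substitute these into the right side of \eqref{eq:I1}, and integrate the term $2Nu''\Delta u$ by parts. The result is $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int\frac{(\Delta u)^2-(2-\Delta\log\mu)|\nabla u|^2}{\mu},\\
I_2&=\int\mu N^2\bigl((u'')^2+2u''\,Z\cdot\nabla W+|Z|^2|\nabla W|^2\bigr),\\
I_3&=\int\Bigl(-2N\mu\,(\mu Z)''\cdot Z+\mu|Z|^2\bigl(N\mu''+(N\mu)''\bigr)\Bigr).
\end{align*}
By Bochner's formula for the metric $\mu g_{S^2}$, the term $I_1$ is twice the squared $L^2$ norm of the trace-free Hessian of $u$. So $I_1\ge0$. The Cauchy--Schwarz inequality gives $I_2\ge0$. Expanding the derivatives gives
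\[
I_3=2\int N\mu^2|Z'|^2+\frac{d}{d\xi}\int\bigl(N'|\nabla u|^2-2N\mu^2Z\cdot Z'\bigr).
\]
Therefore the function
\[
E(\xi)=\int\bigl(uF'-u'F-N'|\nabla u|^2+2N\mu^2Z\cdot Z'\bigr)
\]
satisfies $E'\ge2\int N\mu^2|Z'|^2\ge0$. Note that $E$ does not depend on $\overline u$.

At $\xi=0$ we have $F=\dot\mu=0$, so $\nabla u=0$ and $E=0$. At a bolt we have $F=N=0$. There $N'=-4P(\frac12)$ is constant and $F'=N'\dot\mu$. So $\int uF'=N'\int|\nabla u|^2$ and $E(\frac12)=0$.

At a nut we have $\mu\approx N\approx t$, $F=O(t^2)$, $u-\overline u=O(t)$ and $Z=O(1)$. The same bounds hold after applying $t\partial_t$ and $\nabla$. So $E=O(t^2)$.

In both cases $E\equiv0$, and hence $Z'\equiv0$. As $Z=0$ at $\xi=0$, we get $Z\equiv0$ and $TF=\dot\mu=0$. So $F/\xi^2$ is independent of $\xi$. It vanishes at $\xi=\frac12$, and hence $F=0$.
\end{proof}

\subsection{Existence theory}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
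Let $\mathcal Z$ be the set of pairs $(\theta,\rho)\in[0,1]\times\cX$ such that $\rho$ solves \eqref{eq:rho} with boundary value $1+\theta(\rho_0-1)$. By Lemmas \ref{lem:index} and \ref{lem:kernel}, the projection $\mathcal Z\to[0,1]$ is a local homeomorphism. By Lemma \ref{lem:grad}, its fiber over $0$ is a single point. If $\mathcal Z$ is compact, then the projection is a one-sheeted covering, and the theorem follows.

Lemma \ref{lem:grad} bounds $|\log\rho|$ on $\mathcal Z$. For a bolt, elliptic estimates then give compactness.

For a nut, any sequence in $\mathcal Z$ has a subsequence $\rho_n$ that converges smoothly on compact subsets of $\{t>0\}$. The limit $\rho_\infty$ is a solution with $W\ge0$ and with $|\log\rho_\infty|$ bounded. Here $e^{w^e}=t^2$, so Proposition \ref{prop:metric} applies. Then Proposition \ref{prop:geom} shows that $\rho_\infty\in\cX$.

It remains to prove convergence in $\cX$ near $t=0$. Choose $\xi_*<\frac12$ so that $Ly=0$ has a positive solution on $[\xi_*,\frac12]$. On this interval the linearization at $\rho_\infty$ is injective by Lemma \ref{lem:comp}, and hence invertible by Lemma \ref{lem:index}. So for large $n$ there are solutions $\tilde\rho_n$ on $[\xi_*,\frac12]$ that agree with $\rho_n$ at $\xi_*$ and converge to $\rho_\infty$ in norm. Lemma \ref{lem:comp} gives $\tilde\rho_n=\rho_n$.
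\end{proof}

\section{Existence and uniqueness when $\kappa<16$}\label{sec:legs}

Now let $\kappa<16$. Then $y_2>0$ on $(0,\frac12]$. So for small $\epsilon>0$, the function $y=y_2+\epsilon y_1$ is a positive solution of $Ly=0$ on $[0,\frac12]$.

Let $y_0$ solve $Ly_0=0$ with $y_0(\frac12)=0$ and $y_0'(\frac12)=-1$. By Sturm's theorem, $y_0\approx t$. Take a solution of $L\tilde y=-1$ with $\tilde y(\frac12)=0$, and add a large multiple of $y_0$. We may thus assume that $\tilde y\approx t$.

\begin{theorem}\label{thm:legs}
For an admissible datum with $\kappa<16$ there is exactly one solution in the sense of Definition \ref{def:sol}. It satisfies the hypotheses of Proposition \ref{prop:metric}.
\end{theorem}

Uniqueness follows from Lemma \ref{lem:comp} with $f=e^{w_1}-e^{w_2}$ and $v=w_1-w_2$, because $\int f_+\le|\Sigma|A\to0$ as $t\to0$. The rest of this section proves existence and the stated properties.

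\subsection{Smooth sources}

\begin{lemma}\label{lem:smooth}
Let $S$ be any smooth function on $[0,\frac12]\times\Sigma$. Let $A\approx t$ solve $LA=2K_\Sigma-\overline S$, and let $\varphi$ be smooth with $\overline{e^\varphi}=A(0)$. Then
\[
L(e^w)+\Delta w=2K_\Sigma-S,\qquad w|_{\xi=0}=\varphi
\]
has a solution for which $\rho=e^w/A$ is smooth and positive on $[0,\frac12]\times\Sigma$ and has mean one. Moreover, on any interval $[\xi_*,\frac12]$, the function $|\log\rho|$ is bounded in terms of the suprema of $|S|$ and $|\log(A/t)|$ on that interval and of $|w|$ at $\xi_*$.
\end{lemma}

\begin{proof}
We first prove the estimate. For large $C$, the function $\log(C\tilde y)$ is a supersolution. Lemma \ref{lem:comp} therefore gives $\rho\le C$.

For the lower bound we adapt Yau's second-order estimate \cite{Yau}. Let $\psi$ and $G$ have mean zero, with $-\Delta\psi=\rho-1$ and $-\Delta G=S-\overline S$. Both are bounded. By \eqref{eq:B},
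\[
\cB\psi+(LA)\psi=\log\rho-\overline{\log\rho}-G .
\]
Jensen's inequality gives $\overline{\log\rho}\le0$, so $\cB\psi\ge\log\rho-C$.

Put $\Lambda=1+\sup|2K_\Sigma-S|$. Suppose that $\log\rho-\Lambda\psi$ attains its minimum at a point with $\xi>\xi_*$. At that point,
\[
\cB\rho\ge\rho\,\cB\log\rho\ge\Lambda\rho(\log\rho-C),\qquad\Delta\log\rho\ge\Lambda(1-\rho).
\]
The equation then gives $1\le C\rho(1+|\log\rho|)$, which bounds $\rho$ from below at that point. Since $\psi$ is bounded, $\rho$ is bounded from below everywhere.

For existence, deform $(S,e^\varphi)$ linearly to $(\overline S,A(0))$, for which $\rho=1$ is a solution. In the variables $\mathbf z$ the linearized Dirichlet problem has index zero, and it is injective by Lemma \ref{lem:comp}. Every solution has mean $A$, because $\overline{e^w}-A$ solves $Ly=0$ and vanishes at both ends. The estimate above closes the continuity method.
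\end{proof}

\subsection{The singular limit}\label{sec:limit}
Return to the source $S$ of the datum. Replace each $\delta_{z_i}$ by a radial mollification at scale $\epsilon$. Replace each $\beta_i$ by a smooth non-decreasing function that agrees with it at distance more than $\epsilon$ from its jumps. This defines $S_\epsilon$ and $G_\epsilon$, with $S_\epsilon'\le0$. Writing $G_{\epsilon,0}=G_\epsilon|_{\xi=0}$, we have
\[
-C\le G_\epsilon\le G_{\epsilon,0}+C\le G_0+2C .
\]

Let $A_\epsilon$ solve $LA_\epsilon=2K_\Sigma-\overline{S_\epsilon}$ and equal $A+\epsilon y_0$ near $\frac12$. Then $A_\epsilon\to A$, and $A_\epsilon\approx t$ for each small $\epsilon$. Choose smooth functions $\varphi_\epsilon$ with $\overline{e^{\varphi_\epsilon}}=A_\epsilon(0)$, such that $\varphi_\epsilon-G_{\epsilon,0}$ is uniformly bounded and $\varphi_\epsilon\to\varphi$ smoothly away from the points $z_i$.

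Let $w_\epsilon$ be the solution given by Lemma \ref{lem:smooth}. By Lemma \ref{lem:pos} it has $W>0$, that is,
\begin{equation}\label{eq:mono}
w_\epsilon'<2/\xi .
\end{equation}
The constants below do not depend on $\epsilon$.

\step{Step 1. The upper bound.}
We have $\Delta G_{\epsilon,0}=\overline{S_\epsilon}(0)-S_\epsilon(0)$ and $S_\epsilon(0)\ge S_\epsilon(\xi)$. So $\log(C\tilde y)+G_{\epsilon,0}$ is a supersolution for large $C$, and
\begin{equation}\label{eq:upper}
e^{w_\epsilon}\le Ct\,e^{G_{\epsilon,0}}\le C'te^{G_0}.
\end{equation}
The right side lies in $L^{1+\delta}(\Sigma)$ for some $\delta>0$.

\step{Step 2. Interior bounds.}
Let $\phi(\xi)\ge0$ be smooth, with integral one and compact support in $(0,\frac12)$. Put $U=\int\phi\,(w_\epsilon-G_\epsilon)\,d\xi$. Then
\[
\Delta U=\int\phi\,(2K_\Sigma-\overline{S_\epsilon})\,d\xi-\int(L^*\phi)\,e^{w_\epsilon}\,d\xi .
\]
This is bounded in $L^{1+\delta}$, so $U$ has bounded oscillation. Jensen's inequality gives $\overline U\le C$.

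Fix a level $\xi_*$ above the support of $\phi$. By \eqref{eq:upper}, at least half of the area $|\Sigma|A_\epsilon(\xi_*)$ lies outside fixed small discs around the points $z_i$. So $w_\epsilon(\xi_*,x)\ge-C$ at some point $x$ outside these discs. Then $U(x)\ge-C$ by \eqref{eq:mono}. Thus $|U|\le C$.

By \eqref{eq:mono} again, locally uniformly in $\xi\in(0,\frac12)$,
\[
w_\epsilon\ge\int\phi\,G_\epsilon\,d\xi-C\ \text{ below }\operatorname{supp}\phi,\qquad
w_\epsilon\le\int\phi\,G_\epsilon\,d\xi+C\ \text{ above }\operatorname{supp}\phi .
\]
The first inequality gives $w_\epsilon\ge-C$. Now take two bump functions, one on each side of a given level, within an interval where $\beta_i$ is constant. Together the inequalities bound $w_\epsilon-G_\epsilon$ near the $i$-th axis, away from its saddles.

\step{Step 3. The two ends.}
On a short interval $[0,\xi_*]$ consider the function
\[
\log\bigl(\Lambda(\xi_*-\xi)^2+c\bigr)+G_{\epsilon,0}.
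\]
Choose $\Lambda$ large, then $\xi_*$ small, then $c>0$ small. The function is then a subsolution, and it lies below $w_\epsilon$ at both ends of the interval. By Lemma \ref{lem:comp} and \eqref{eq:upper}, $w_\epsilon-G_\epsilon$ is bounded near $\xi=0$.

For a bolt, $S_\epsilon=0$ near $t=0$. There Lemma \ref{lem:smooth} bounds $w_\epsilon-\log t$, and hence all its derivatives.

\medskip
A subsequence of $w_\epsilon$ therefore converges to a solution $w$ with $W\ge0$. For a bolt, $w-\log t$ is smooth up to $t=0$. It remains to bound $w-w^e$ near the saddles and the nut.

\subsection{Local models}
Let $o$ be a saddle or nut, with weights $(n_1,n_2)$ and $n_2<0$. Put
\[
a=-2/n_2>0,\qquad b=2/n_1 .
\]
Then $b>a$ at a saddle and $b<0$ at a nut. Write $z=e^{\sigma+i\theta}$ and $e^wg_\Sigma=e^V(d\sigma^2+d\theta^2)$. The Toda equation becomes
\[
L(e^V)+V_{\sigma\sigma}+V_{\theta\theta}=0,
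\]
which is invariant under translation in $\sigma$.

In the Euclidean model put $X=\frac\pi\mpp n_1|\zeta_1|^2$ and $Y=\frac\pi\mpp n_2|\zeta_2|^2$. Then
\begin{equation}\label{eq:flat}
\xi=\xi_o+X+Y,\qquad\sigma=\tfrac1a\log|X|+\tfrac1b\log|Y|+\text{const},\qquad e^{V^e}=|abXY| .
\end{equation}
The derivative $V^e_\sigma$ lies between $a$ and $b$.

\begin{lemma}\label{lem:model}
Near $o$ there is a solution $V^\circ(\xi,\sigma)$ of the Toda equation such that $V^\circ-V^e$ is bounded. At a saddle, $V^\circ_\sigma\approx1$. At a nut, $V^\circ$ is defined for all $\sigma$ when $t$ is small, and $b<V^\circ_\sigma<a$.
\end{lemma}

\begin{proof}
We use the Pleba\'nski--Demia\'nski metrics in orthotoric coordinates \cite{PD,ACG}. Put $c=(b-a)/(2P(\xi_o))$ and
\[
F_1(x)=-c\kappa x^4+c_2x^2+(2c-b)x,\qquad F_2(y)=-c\kappa y^4+c_2y^2+by,
\]
where $c_2$ is chosen so that $F_1(\xi_o)=0$. In this proof a dot denotes the derivative of $F_1$ or $F_2$. With $\xi=x+y$ and $D=F_1(x)-F_2(y)$, a direct expansion gives
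\begin{equation}\label{eq:F}
D-\tfrac\xi2(\dot F_1-\dot F_2)=cP(\xi)(x-y),\qquad\ddot F_1-\ddot F_2=-12c\kappa\xi(x-y).
\end{equation}
Evaluating the first identity at $(\xi_o,0)$ gives $\dot F_1(\xi_o)=a$. Also $\dot F_2(0)=b$.

Put $x=\xi_o+X$ and $y=Y$, where $X$ and $Y$ are small and have the same signs as in \eqref{eq:flat}. Then $F_1F_2<0$. Define
\[
d\sigma=\frac{dx}{F_1}+\frac{dy}{F_2},\qquad e^{V^\circ}=-F_1F_2 .
\]
On each line of constant $\xi$, the function $\sigma$ is strictly monotone and becomes infinite as $X\to0$ or $Y\to0$. So $(\xi,\sigma)$ are coordinates, with
\[
\partial_\xi=\frac{F_1\partial_x-F_2\partial_y}{D},\qquad\partial_\sigma=\frac{F_1F_2}{D}(\partial_y-\partial_x).
\]
Put $H=V^\circ_\xi=(\dot F_1-\dot F_2)/D$. Then
\begin{equation}\label{eq:Vs}
V^\circ_\sigma=\dot F_1-F_1H=\dot F_2-F_2H=\frac{F_1\dot F_2-F_2\dot F_1}{D}.
\end{equation}
It follows that
\[
(e^{V^\circ})_{\xi\xi}+V^\circ_{\sigma\sigma}=e^{V^\circ}(H^2+H_x+H_y)=e^{V^\circ}\,\frac{\ddot F_1-\ddot F_2}{D}.
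\]
By \eqref{eq:F} the right side equals $-12\kappa\xi\,T(e^{V^\circ})$. This is the Toda equation.

The functions $\sigma$ and $V^\circ$ agree with the expressions in \eqref{eq:flat} up to bounded errors. Since $V^e_\sigma$ is bounded, so is $V^\circ-V^e$.

By \eqref{eq:Vs}, $V^\circ_\sigma$ is a convex combination of $\dot F_1$ and $\dot F_2$. This gives the claim at a saddle. At a nut we have $\dot F_1-a=O(|X|)$ and $F_1H\approx|X|/t$. So $V^\circ_\sigma<a$ for small $t$. In the same way $V^\circ_\sigma>b$.
\end{proof}

\subsection{The $C^0$ bound at a saddle}
Translate $\sigma$ so that $V$ and $V^\circ$ are both defined on a box $I\times\{\sigma\le0\}$, where $I$ is a short interval around $\xi_o$. By (a), $V-V^\circ$ is bounded on the two faces $\partial I\times\{\sigma\le0\}$. Recall that $V^\circ_\sigma\approx1$.

For large $\ell$, the translate $V^\circ(\xi,\sigma-\ell)$ lies strictly below $V$ on these faces and on $\{\sigma=0\}$. Lemma \ref{lem:comp} gives
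\[
V\ge V^\circ(\xi,\sigma-\ell)\ge V^\circ-C\ell .
\]

For the upper bound, use $V^\circ(\xi,\sigma+\ell)$ on the smaller box $I\times\{\sigma\le-\ell\}$. For large $\ell$ it exceeds $V$ on the two faces. On $\{\sigma=-\ell\}$ it is bounded below independently of $\ell$, whereas $V\le C-2\ell/m_r$ there by (b). So for large $\ell$, Lemma \ref{lem:comp} gives $V\le V^\circ+C\ell$ on this box.

Thus $w-w^e$ is bounded near the saddle.

\subsection{The $C^0$ bound at a nut}
We work on an interval $0<t\le t_1$ that contains no saddle level. There the only possible cone points are $z=0$ and $z=\infty$, with angles $\pi a$ and $\pi|b|$. Put $\sigma_t=(\frac1a+\frac1b)\log t$. By \eqref{eq:flat},
\begin{equation}\label{eq:Ve}
V^e=2\log t+\min\{a(\sigma-\sigma_t),\,b(\sigma-\sigma_t)\}+O(1).
\end{equation}
The slices of $V$ and of $V^\circ$ have the same area $\mathcal A(\xi)$. Indeed, both areas are $O(t^2)$ and solve $L\mathcal A=2\pi(a-b)$.

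\step{Step 1. Symmetrization.}
Consider the flat cone $e^{a\sigma}(d\sigma^2+d\theta^2)$. In this step and the next, areas, integrals and the Laplacian refer to this cone. It is a cyclic quotient of the plane, so it satisfies the isoperimetric inequality $|\partial E|^2\ge2\pi a|E|$.

The function $u=e^{V-a\sigma}$ is positive and smooth in the orbifold sense. It satisfies $Lu+\Delta\log u=0$, and $u\approx e^{(b-a)\sigma}$ at infinity on each slice. Put
\[
m(\xi,s)=\sup_{|E|=s}\int_Eu .
\]
Define $n(\xi,s)$ in the same way from $u^\circ=e^{V^\circ(\xi,\sigma+\ell)-a\sigma}$. By Lemma \ref{lem:model}, $u^\circ$ is radial and strictly decreasing. Integrating its equation over centered discs gives
\begin{equation}\label{eq:n}
Ln=2\pi a\,s\,|n_{ss}|/n_s .
\end{equation}

At $t=t_1$ we have $m\le Cs$ and $\mathcal A-m\ge c(1+s)^{b/a}$. At the same level, $n\ge c\min(e^{a\ell}s,1)$ and $\mathcal A-n\le C(e^{a\ell}s)^{b/a}$. So we can fix $\ell$ large enough that $m\le n$ at $t=t_1$.

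\step{Step 2. We claim that $m\le n$ for all $t\le t_1$.}
Suppose not. Let $\hat y=y+\tilde y$, so that $\hat y>0$ and $L\hat y=-1$. The function $(m-n)_+$ tends to zero uniformly as $t\to0$, as $s\to0$ and as $s\to\infty$. So $(m-n)/\hat y$ attains a maximum $\epsilon>0$ at an interior point $(\xi_*,s_*)$.

The function $u(\xi_*,\cdot)$ is real analytic and non-constant, so its level sets have measure zero. Hence $s(\tau)=|\{u>\tau\}|$ is continuous and strictly decreasing, with inverse function $m_s(\xi_*,\cdot)$. Let $\lambda=m_s=n_s$ be the common value of these derivatives at $(\xi_*,s_*)$. On the slice $\xi_*$ put
\[
\Psi(\tau)=-\int_{\{u>\tau\}}\Delta\log u,
\]
which is a continuous function of $\tau$.

Let $E=\{u(\xi_*,\cdot)>\lambda\}$. The function $\xi\mapsto\int_Eu$ touches $n(\xi,s_*)+\epsilon\hat y$ from below at $\xi_*$. By \eqref{eq:n},
\[
\Psi(\lambda)=L\int_Eu\le Ln-\epsilon<2\pi a\,s_*|n_{ss}|/\lambda .
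\]
On the other hand, for each regular value $\tau$, the coarea formula and the Cauchy--Schwarz and isoperimetric inequalities give
\[
\Psi(\tau)=\frac1\tau\int_{\{u=\tau\}}|\nabla u|\ge\frac{2\pi a\,s(\tau)}{\tau\,|ds/d\tau|}.
\]
So there is a number $\nu<|n_{ss}(\xi_*,s_*)|$ with $|ds/d\tau|\ge1/\nu$ for almost all $\tau$ near $\lambda$. Hence $m_s$ is $\nu$-Lipschitz near $s_*$, and
\[
m(\xi_*,s)\ge m(\xi_*,s_*)+\lambda(s-s_*)-\tfrac\nu2(s-s_*)^2 .
\]
This contradicts the fact that $n+\epsilon\hat y$ touches $m$ from above. The claim follows.

\step{Step 3. Two-sided bounds.}
Divide the inequality $m\le n$ by $s$ and let $s\to0$. This gives $\sup u\le\sup u^\circ$ on each slice, that is,
\[
V\le2\log t+a(\sigma-\sigma_t)+C .
\]
The same argument at $z=\infty$ gives this bound with $b$ in place of $a$. By \eqref{eq:Ve}, $V\le V^e+C$.

For small $r>0$ consider the rescaled function
\[
V(\tfrac12-r\tau,\ \sigma+\sigma_r,\ \theta)-2\log r,\qquad\tfrac14\le\tau\le4 .
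\]
It solves the Toda equation with $L$ replaced by an operator that tends to $\partial_\tau^2$. Uniformly in $r$, it is at most $\min(a\sigma,b\sigma)+C$, its slices have area bounded below, and its $\tau$-derivative is bounded below because $W\ge0$.

These are the only properties used in Step 2 of Section \ref{sec:limit}. That argument bounds the rescaled function from below by $\min(a\sigma,b\sigma)-C$ at $\tau=1$. So $V\ge V^e-C$. This completes the proof of Theorem \ref{thm:legs}.\qed

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Combine Propositions \ref{prop:geom} and \ref{prop:metric} with Theorem \ref{thm:legs}.
\end{proof}

\begin{lemma}\label{lem:16}
An admissible datum of positive genus has $\kappa<16$.
\end{lemma}

\begin{proof}
In positive genus, $LA\le0$. If $\kappa\ge16$, then $y_2$ has a first positive zero $\xi_*\le\frac12$. Green's formula gives
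\[
0\ge\int_0^{\xi_*}P^{-2}y_2\,LA\,d\xi=2A(0)-P(\xi_*)^{-2}y_2'(\xi_*)A(\xi_*)>0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
A regular manifold has no legs. So it has no saddles, and a nut must have $p=q=1$. For such data, Definition \ref{def:datum} reduces to the alternatives (1) and (2).

In positive genus, the converse follows from Lemma \ref{lem:16} and Theorem \ref{thm:periodic}; this recovers the result of \cite{LL}. In genus zero, Theorem \ref{thm:sphere} and Proposition \ref{prop:metric} give existence. By Proposition \ref{prop:geom}, every fill-in yields a solution in $\cX$. The same two results therefore give uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonsc}]
The Morse--Bott description of $\xi$ does not use periodicity. It shows that $\overline M$ is obtained from a neighborhood of $\Xi$ by attaching 2-handles. If $M$ is not simply connected, $\Xi$ must therefore be a surface of positive genus. A Killing field that vanishes on a surface rotates the normal planes at a constant speed, so its flow is periodic. Now apply Lemma \ref{lem:16}.
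\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plumb}]
For a leg with self-intersections $-e_1,\dots,-e_{r-1}$, define $m_0=0$, $m_1=1$ and $m_{j+1}=e_jm_j-m_{j-1}$. Since $e_j\ge3$, the differences $d_j=m_{j+1}-m_j$ increase strictly from $d_0=1$.

For $\kappa\ge0$ the function $P/\xi$ is convex, tends to $\infty$ at $0$, and equals $2\pi/\mpp$ at $\frac12$. So \eqref{eq:leg} has unique solutions $\frac12>\xi_1>\dots>\xi_{r-1}>0$, and they depend continuously on $\kappa$.

If $\chi+deg=0$, take $\kappa=4$ and let $\mb$ be arbitrary. Otherwise let $\kappa$ tend to $4$ from the side on which \eqref{eq:bolt} gives $\mb\to+\infty$. In both cases $\ma-\mb$ stays bounded, so all large values of $\ma$ occur. Theorem \ref{thm:periodic} applies.
\end{proof}

For these plumbings, the choice $\kappa=0$ gives $\mpp=\pi$ and $\xi_j=1/(2d_j)$. The corresponding datum is admissible exactly when $deg<-\chi$ and
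\[
\ma=-\pi\Bigl(deg+\frac\chi2\Bigr)-\frac\pi2\sum_{\rm legs}\ \sum_{0<j<r}\frac{1}{m_jm_{j+1}(m_{j+1}-m_j)}>0 .
\]
In that case every orbifold metric of area $\ma$ is the 2-dimensional infinity of an anti-self-dual PE metric on $M$.

\end{document}
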